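\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in, centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\dd}{\,\mathrm{d}}

\title[Avila's acceleration and zeros: a short proof]{A short proof of the zero count for Avila's acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Schlag proved that the Dirichlet determinant of size $n$ of a supercritical quasi-periodic Schr\"odinger operator has $2\kappa n+O(n^{1-\gamma})$ zeros in a thin strip around the real phases, where $\kappa$ is Avila's acceleration. We give a short self-contained proof of their theorem, including its uniformity in the width of the strip. One integration by parts and two computations with $2\times2$ matrices take the place of the large deviation estimates, the avalanche principle and the Riesz representation. The proof gives an explicit exponent, and it applies to all Diophantine frequencies and to critical energies.
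\end{abstract}

\maketitle

\section{Introduction}

We consider the operator
\begin{equation*}
(H_{\alpha,\theta}\phi)_n=\phi_{n+1}+\phi_{n-1}+f(\theta+n\alpha)\phi_n
\end{equation*}
on $\ell^2(\Z)$. The potential $f$ is real on $\T=\R/\Z$ and extends holomorphically to the strip $|\operatorname{Im}\theta|<\eta$. The frequency $\alpha$ is Diophantine: for some $c_0>0$ and $\rho\ge1$,
\begin{equation}\label{eq:DC}
\|k\alpha\|_{\T}\ge c_0k^{-\rho}\qquad\text{for all }k\ge1,
\end{equation}
where $\|\cdot\|_{\T}$ is the distance to $\Z$.

For a real energy $E$, let $L(E,t)$ be the Lyapunov exponent at the complex phases $\T+it$, see \eqref{eq:L}. It is a convex function of $t$, and Avila's acceleration \cite{Av} is its normalized right derivative
\begin{equation*}
\kappa(E,t):=\frac1{2\pi}\,\partial_t^+L(E,t).
\end{equation*}
The Dirichlet determinant $D_n(\theta,E):=\det(H_{\alpha,\theta}-E)|_{[0,n-1]}$ is holomorphic and $1$-periodic in $\theta$. Counting with multiplicity, we put
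\begin{equation*}
N_n(E,t):=\#\{\theta\in\C/\Z:\ |\operatorname{Im}\theta|\le t,\ D_n(\theta,E)=0\}.
\end{equation*}
In the variable $z=e^{2\pi i\theta}$, these are the zeros in the annulus $e^{-2\pi t}\le|z|\le e^{2\pi t}$.

Han and Schlag \cite[Theorem 1.2]{HS1} discovered that $N_n$ measures the acceleration, and they derived from this H\"older bounds for the integrated density of states and arithmetic Anderson localization. Our purpose is to give an elementary proof of their zero count, in the following form.

\begin{theorem}\label{thm:main}
Let $\alpha$ satisfy \eqref{eq:DC}, let $0<\gamma<1/(4\rho+1)$, and let $E\in\R$ with $L(E,0)>0$. There is $n_0=n_0(E,f,\eta,\alpha,\gamma)$ with the following property. If $\varepsilon\in(0,\eta)$ satisfies
\begin{equation}\label{eq:linear}
L(E,\varepsilon)=L(E,0)+2\pi\kappa(E,0)\varepsilon,
\end{equation}
then for all $n>n_0$,
\begin{equation*}
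\Big|\frac1{2n}N_n(E,\varepsilon/2)-\kappa(E,0)\Big|\le\varepsilon^{-1}n^{-\gamma}.
\end{equation*}
\end{theorem}

The threshold $n_0$ does not depend on $\varepsilon$, so the strip may shrink like a power of $n$. We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:count}, which treats any linear piece of $L(E,\cdot)$, as does \cite[Theorem 4.1]{HS1}.

\begin{remark}
In \cite{HS1} the exponent $\gamma$ is an unspecified positive constant, which comes from \cite[Lemma 2.10]{GS2}, and the frequency satisfies $\|k\alpha\|_{\T}\ge c_0k^{-1}(\log k)^{-\nu}$ with $\nu>1$. Such a frequency satisfies \eqref{eq:DC} for every $\rho>1$, so Theorem~\ref{thm:main} contains their theorem, with any $\gamma<1/5$. We have not tried to optimize this exponent. Our proof also works when $L(E,0)=0$ and $\kappa(E,0)>0$, that is, at critical energies.
\end{remark}

Let us recall the earlier proofs. Han and Schlag combine a Riesz representation on the annulus with three theorems of Goldstein and Schlag: a uniform upper bound for the transfer matrices \cite[Proposition 4.3]{GS2}, a rate of convergence for the Lyapunov exponent \cite[Theorem 5.1]{GS1}, and a lower bound for the mean of $\log|D_n|$ \cite[Lemma 2.10]{GS2}. Most of the difficulty lies in these three inputs, which rest on the large deviation estimates of \cite{BG,GS1} and on the avalanche principle. Wang, Wang, You and Zhou \cite{WWYZ} obtained the limit of $N_n/n$ for all irrational frequencies and for complex potentials. They use Jensen's formula in place of the Riesz representation, together with a new large deviation theorem for $D_n$. Related zero counts for block Jacobi matrices and for Liouville frequencies appear in \cite{HS2,H}.

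We use none of these results. Nor do we use Avila's theorems \cite{Av} on the quantization of the acceleration and on the uniform hyperbolicity of regular cocycles. Our one analytic lemma says that a positive superharmonic function on an annulus obeys a Harnack inequality on some concentric circle (Lemma~\ref{lem:harnack}). We apply it twice.

The first application is to the transfer matrix $M_n$. Since $\frac1n\log\|M_n\|$ is almost invariant under the shift by $\alpha$, it is almost constant on such a circle. A comparison of the scales $m$ and $2m$ then gives
\begin{equation*}
\log\|M_n(x+it)\|\le nL(E,t)+Cn^{1-\gamma}.
\end{equation*}
The second application is to $D_n$. An algebraic identity shows that $|D_n|$ is of size at least $e^{nL(E,t)}$ at one point of the circle. Where $L(E,\cdot)$ is linear, the gap between the upper bound and $\log|D_n|$ is superharmonic, so the lemma spreads this lower bound from one point to a whole circle. Jensen's formula and convexity finish the proof.

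Several of the ideas are borrowed. The selection of circles on which $\frac1n\log\|M_n\|$ is nearly constant, followed by a two-scale argument on them, is the strategy by which Avila, Jitomirskaya and Sadel \cite[Sections 2--4]{AJS} prove continuity of Lyapunov exponents; see also the appendix of \cite{B}. They find the circles with Brownian motion and then construct cone fields. The computation in Lemma~\ref{lem:harnack} is Moser's logarithmic energy estimate \cite{M}. The comparison of $m$ with $2m$ goes back to \cite{GS1}, and Lemma~\ref{lem:twoscale} is a crude one-sided substitute for the avalanche principle. Three shifted determinants are used to control the whole transfer matrix in \cite[Section 2]{GS2}, and circles on which $E-f$ has no zeros are used in \cite{SS}. The last step, from means of $\log|D_n|$ to zeros, is as in \cite{HS1,WWYZ}. What we add is the observation that Lemma~\ref{lem:harnack} alone yields both the upper and the lower bound, with a rate, so that no exceptional set of phases ever has to be estimated.

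Section~\ref{sec:pre} fixes notation and recalls classical facts. The Harnack inequality is proved in Section~\ref{sec:harnack} and the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the lower bound and the zero count.

\section{Preliminaries}\label{sec:pre}

Notation: we write $\theta=x+it$ with $x\in\T$, and we call $\cC_t:=\T+it$ a circle. Vectors carry the Euclidean norm $|\cdot|$, and matrices the Hilbert--Schmidt norm $\|\cdot\|$. The latter is submultiplicative, and $\|A^{-1}\|=\|A\|\ge1$ for $A\in\SL$. We fix $E\in\R$ and drop it from the notation. We also fix $T\in(0,\eta)$ and set
\begin{equation*}
\gamma_0:=\frac1{4\rho+1}.
\end{equation*}
Constants $C$ may depend on $E$, $f$, $\eta$, $T$ and the Diophantine constants of $\alpha$, but not on the scale or on $\theta$.

\subsection{Transfer matrices}
Let
\begin{equation*}
M(\theta):=\begin{pmatrix}E-f(\theta)&-1\\1&0\end{pmatrix},\qquad M_n(\theta):=M(\theta+(n-1)\alpha)\cdots M(\theta),
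\end{equation*}
with $M_0$ the identity. By the three-term recursion for tridiagonal determinants, the upper left entry of $M_n$ is $(-1)^nD_n$. Hence
\begin{equation*}
u_n:=\frac1n\log|D_n|\ \le\ v_n:=\frac1n\log\|M_n\|.
\end{equation*}
If $F$ is a vector-valued holomorphic function without zeros, then $\log|F|$ is smooth and subharmonic. This applies to $v_n$ and to $\log(1+|D_n|^2)$.

Let $K$ be the maximum of $\log\|M(\theta)\|$ over $|t|\le T':=(T+\eta)/2$. From the definition of $M_n$ and the identity
\begin{equation}\label{eq:shift}
M_n(\theta+\alpha)=M(\theta+n\alpha)M_n(\theta)M(\theta)^{-1}
\end{equation}
we get, for $|t|\le T'$,
\begin{equation}\label{eq:inv}
0\le v_n\le K,\qquad |v_n(\theta+\alpha)-v_n(\theta)|\le\frac{2K}n.
\end{equation}

\subsection{The Lyapunov exponent}
Put
\begin{equation}\label{eq:L}
L(t):=\lim_{n\to\infty}\int_{\T}v_n(x+it)\dd x,\qquad \sigma_n(t):=\max_{\cC_t}v_n.
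\end{equation}
The limit exists by subadditivity and does not depend on the choice of matrix norm. Since $v_{kn}\le\sigma_n(t)$ on $\cC_t$ for all $k\ge1$, we have
\begin{equation}\label{eq:Lsigma}
0\le L(t)\le\sigma_n(t)\le K\qquad\text{for }|t|\le T'.
\end{equation}
The mean and the maximum of a subharmonic function over $\cC_t$ are convex in $t$. So $L$ and $\sigma_n$ are convex, and by \eqref{eq:Lsigma} they are Lipschitz on $[-T,T]$ with constant $K/(T'-T)$.

\subsection{Jensen's formula}
Suppose that $D_n\not\equiv0$, and let
\begin{equation*}
J_n(t):=\int_{\T}u_n(x+it)\dd x.
\end{equation*}
By Jensen's formula for an annulus, $J_n$ is continuous and piecewise linear, and its slope jumps at $t$ by $2\pi/n$ times the number of zeros of $D_n$ on $\cC_t$. In particular $J_n$ is convex. It is also even, because $D_n(\bar\theta)=\overline{D_n(\theta)}$. The jumps in $[-t,t]$ therefore add up to twice the right derivative at $t$, that is,
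\begin{equation}\label{eq:jensen}
\partial_t^+J_n(t)=\frac\pi nN_n(t)\qquad\text{for }0\le t<\eta.
\end{equation}

\subsection{Orbits of the rotation}
The Diophantine condition enters only through the following standard fact.

\begin{fact}\label{fact:dense}
For every $Q\ge1$, each point of $\T$ lies within $CQ^{-1/\rho}$ of some $j\alpha$ with $0\le j<Q$.
\end{fact}

\begin{proof}
Dirichlet's theorem gives coprime $p,q$ with $1\le q\le Q$ and $|q\alpha-p|<1/Q$. For $0\le j<q$, the point $j\alpha$ is within $1/q$ of $jp/q$, and the points $jp/q$ exhaust the multiples of $1/q$ in $\T$. So each point of $\T$ is within $2/q$ of some such $j\alpha$. Finally, $q>(c_0Q)^{1/\rho}$ by \eqref{eq:DC}.
\end{proof}

\section{A Harnack inequality on circles}\label{sec:harnack}

A positive superharmonic function may have high peaks, but it cannot have one on every circle.

\begin{lemma}\label{lem:harnack}
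Let $I$ be a closed interval of length $h>0$, and let $\psi$ be smooth, positive and superharmonic in a neighborhood of $\T+iI$. Then there is $s\in I$ such that
\begin{equation}\label{eq:holder}
|\log\psi(x+is)-\log\psi(y+is)|\le\frac\pi h\,\|x-y\|_{\T}^{1/2}\qquad\text{for all }x,y\in\T.
\end{equation}
In particular, $\max_{\cC_s}\psi\le e^{\pi/h}\min_{\cC_s}\psi$.
\end{lemma}

\begin{proof}
The function $w:=\log\psi$ satisfies $|\nabla w|^2=\Delta\psi/\psi-\Delta w\le-\Delta w$. Let $\chi(t):=\sin(\pi(t-\min I)/h)$, which vanishes at both ends of $I$. Multiplying by $\chi^2$ and integrating by parts over $\T\times I$, we obtain
\begin{equation*}
\iint\chi^2(w_x^2+w_t^2)\le\iint2\chi\chi'w_t\le\iint\big(\chi^2w_t^2+(\chi')^2\big).
\end{equation*}
The terms with $w_t^2$ cancel, and we are left with
\begin{equation*}
\int_I\chi(t)^2\int_{\T}w_x(x+it)^2\dd x\dd t\le\int_I(\chi')^2\dd t=\frac{\pi^2}{h^2}\int_I\chi^2\dd t.
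\end{equation*}
Hence $\int_{\T}w_x(x+is)^2\dd x\le\pi^2/h^2$ for some $s\in I$. The Cauchy--Schwarz inequality on the shorter arc between $x$ and $y$ gives \eqref{eq:holder}.
\end{proof}

\section{Uniform upper bound for $v_n$}\label{sec:upper}

In this section we prove the following estimate. It needs no assumption on $L$.

\begin{theorem}\label{thm:upper}
There is a constant $C_0$ such that for all $n\ge1$ and $|t|\le T$,
\begin{equation*}
\sigma_n(t)\le L(t)+C_0n^{-\gamma_0}.
\end{equation*}
\end{theorem}

For positive Lyapunov exponents, the results of \cite{GS1,GS2} quoted in the introduction give a much smaller error, but this one suffices. We first find circles on which $v_n$ is nearly constant.

\begin{lemma}\label{lem:flat}
For all $n\ge1$ and $|t|\le T$ there is $s\in[-T,T]$ with $|s-t|\le Tn^{-\gamma_0}$ and
\begin{equation*}
\min_{\cC_s}v_n\ge\sigma_n(s)-Cn^{-\gamma_0}.
\end{equation*}
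\end{lemma}

\begin{proof}
Let $I\subset[-T,T]$ be a closed interval of length $Tn^{-\gamma_0}$ that contains $t$. Apply Lemma~\ref{lem:harnack} to $\psi:=K+1-v_n$. Since $1\le\psi\le K+1$, we obtain $s\in I$ such that
\begin{equation}\label{eq:vholder}
|v_n(x+is)-v_n(y+is)|\le Cn^{\gamma_0}\|x-y\|_{\T}^{1/2}\qquad\text{for all }x,y\in\T.
\end{equation}
Let $Q:=n^{1-\gamma_0}=n^{4\rho\gamma_0}$. Given $x,y\in\T$, Fact~\ref{fact:dense} provides $0\le j<Q$ with $\|x+j\alpha-y\|_{\T}\le Cn^{-4\gamma_0}$. We pass from $x$ to $x+j\alpha$ by \eqref{eq:inv}, and from there to $y$ by \eqref{eq:vholder}. This yields
\begin{equation*}
|v_n(x+is)-v_n(y+is)|\le\frac{2KQ}n+Cn^{\gamma_0}n^{-2\gamma_0}\le Cn^{-\gamma_0}.\qedhere
\end{equation*}
\end{proof}

Next, we show that uniform growth from scale $m$ to scale $2m$ persists at all larger scales.

\begin{lemma}\label{lem:twoscale}
For all $m\ge1$ and $|t|\le T$,
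\begin{equation*}
\min_{\cC_t}\|M_{2m}\|\le2e^{mL(t)}\max_{\cC_t}\|M_m\|.
\end{equation*}
\end{lemma}

\begin{proof}
For $A,B\in\SL$ and $\zeta\in\C^2$ we have
\begin{equation}\label{eq:AB}
\|BA\|\,|\zeta|\le\|A\|\,|B\zeta|+\|B\|\,|A^{-1}\zeta|.
\end{equation}
Indeed, after scaling $\zeta$ and replacing $(A,B)$ by $(U^{-1}A,BU)$ with $U\in\mathrm{SU}(2)$, we may assume that $\zeta=(1,0)^{\mathsf T}$. Then the first column of $B$ has length $|B\zeta|$, and the second row of $A$ has length $|A^{-1}\zeta|$. Now \eqref{eq:AB} follows by writing $BA$ as the sum over $j=1,2$ of the $j$-th column of $B$ times the $j$-th row of $A$.

Let $\mu:=\min_{\cC_t}\|M_{2m}\|/\max_{\cC_t}\|M_m\|$. Since $L\ge0$, we may assume that $\mu>2$. Fix $\theta\in\cC_t$. As $\det M_m=1$, there is a unit vector $\xi$ with $|M_m(\theta)\xi|\ge1$. Put $r_k:=|M_{km}(\theta)\xi|$, so that $r_1\ge r_0=1$. For $k\ge1$, we use \eqref{eq:AB} with
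\begin{equation*}
A=M_m(\theta+(k-1)m\alpha),\qquad B=M_m(\theta+km\alpha),\qquad\zeta=M_{km}(\theta)\xi.
\end{equation*}
Since $BA=M_{2m}(\theta+(k-1)m\alpha)$, we get $\mu r_k\le r_{k+1}+r_{k-1}$. By induction, $r_{k+1}\ge(\mu-1)r_k\ge r_k$ for all $k\ge1$. Thus $\|M_{km}(\theta)\|\ge r_k\ge(\mu/2)^{k-1}$ for every $\theta\in\cC_t$, and so $e^{mL(t)}\ge\mu/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $t$, and let $s$ be given by Lemma~\ref{lem:flat} with $n=2m$. By Lemma~\ref{lem:twoscale} on $\cC_s$,
\begin{equation*}
2\sigma_{2m}(s)\le2\min_{\cC_s}v_{2m}+Cm^{-\gamma_0}\le\sigma_m(s)+L(s)+Cm^{-\gamma_0}.
\end{equation*}
The functions $\sigma_{2m}$, $\sigma_m$ and $L$ are uniformly Lipschitz, so the inequality between the outer terms holds at $t$ as well, with a larger $C$. In terms of $e_n:=n(\sigma_n(t)-L(t))$ it reads
\begin{equation*}
e_{2m}\le e_m+Cm^{1-\gamma_0}.
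\end{equation*}
Moreover $e_1\le K$, and $e_{2m+1}\le e_{2m}+K$ by submultiplicativity. Hence $e_n\le e_{\lfloor n/2\rfloor}+Cn^{1-\gamma_0}$ for $n\ge2$. Iterating, we conclude that
\begin{equation*}
e_n\le K+C\sum_{j\ge0}(2^{-j}n)^{1-\gamma_0}\le C_0n^{1-\gamma_0}.\qedhere
\end{equation*}
\end{proof}

\section{Lower bound for $u_n$ and the zero count}\label{sec:lower}

We now prove the general form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:count}
Let $0\le t_1<t_2<\eta$. Suppose that on $[t_1,t_2]$ the function $L$ is affine with slope $2\pi\kappa$ and is not identically zero. Then there are $C_1$ and $n_1$ such that for all $n>n_1$ and all $t\in(t_1,t_2)$,
\begin{equation*}
\Big|\frac1{2n}N_n(t)-\kappa\Big|\le\frac{C_1n^{-\gamma_0}}{\min(t-t_1,\,t_2-t)}.
\end{equation*}
\end{theorem}

We take $T=t_2$. Note that $f\not\equiv E$, since otherwise $M$ is a rotation and $L\equiv0$. The zeros of $E-f$ are therefore isolated, and we can fix a closed interval $I\subset(t_1,t_2)$ of positive length such that $E-f$ has no zeros on $\T+iI$. Being affine, nonnegative and not identically zero on $[t_1,t_2]$, the function $L$ is positive on $I$. From now on, constants may also depend on $t_1$, $t_2$ and $I$.

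\subsection{Lower bound on one circle}
The first step is to show that the single entry $D_n$ controls the whole matrix $M_n$ in the supremum norm.

\begin{lemma}\label{lem:entry}
For all $n\ge1$ and $t\in I$,
\begin{equation*}
e^{nL(t)}\le\max_{\cC_t}\|M_n\|\le C\max_{\cC_t}\big(1+|D_n|^2\big)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:Lsigma}. For the second, call the last maximum $R$. Fix $\theta\in\cC_t$ and write
\begin{equation*}
M_n(\theta)=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad V_+:=E-f(\theta+n\alpha),\qquad V_-:=E-f(\theta-\alpha).
\end{equation*}
Let $a_\pm$ be the upper left entries of $M_n(\theta\pm\alpha)$. Then $|a|,|a_\pm|\le R$ and $C^{-1}\le|V_\pm|\le C$. By \eqref{eq:shift} at $\theta$ and at $\theta-\alpha$,
\begin{equation}\label{eq:apm}
a_+=d-V_+b,\qquad a_-=d+V_-c.
\end{equation}
Together with $ad-bc=1$, this gives
\begin{equation*}
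(d-a_+)(d-a_-)=-V_+V_-bc=V_+V_-(1-ad).
\end{equation*}
As $R\ge1$, it follows that $|d|^2\le CR|d|+CR^2$, and hence $|d|\le CR$. Now \eqref{eq:apm} shows that $|b|,|c|\le CR$.
\end{proof}

The second application of the Harnack inequality turns this bound at one point into a bound on a circle.

\begin{lemma}\label{lem:lower}
For every large $n$ there is $s\in I$ such that $u_n\ge L(s)-Cn^{-\gamma_0}$ everywhere on $\cC_s$.
\end{lemma}

\begin{proof}
Consider
\begin{equation*}
\psi(x+it):=L(t)+(C_0+1)n^{-\gamma_0}-\frac1{2n}\log\big(1+|D_n(x+it)|^2\big),\qquad t_1<t<t_2.
\end{equation*}
This function is smooth and superharmonic because $L$ is affine. It is positive by Theorem~\ref{thm:upper}, since $1+|D_n|^2\le2\|M_n\|^2$. By Lemma~\ref{lem:entry}, $\min_{\cC_t}\psi\le Cn^{-\gamma_0}$ for every $t\in I$. Lemma~\ref{lem:harnack} thus gives $s\in I$ with $\max_{\cC_s}\psi\le Cn^{-\gamma_0}$, so that
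\begin{equation*}
\frac1{2n}\log\big(1+|D_n|^2\big)\ge L(s)-Cn^{-\gamma_0}\qquad\text{on }\cC_s.
\end{equation*}
Since $\min_IL>0$, for large $n$ this forces $|D_n|\ge1$ on $\cC_s$. Then $2|D_n|^2\ge1+|D_n|^2$ there, and the lemma follows.
\end{proof}

\subsection{Counting the zeros}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $n$ be large, and let $s\in I$ be as in Lemma~\ref{lem:lower}. In particular $D_n\not\equiv0$. The function
\begin{equation*}
g(t):=L(t)+C_0n^{-\gamma_0}-J_n(t),\qquad t\in[t_1,t_2],
\end{equation*}
is concave. It is nonnegative by Theorem~\ref{thm:upper}, and $g(s)\le Cn^{-\gamma_0}$ by Lemma~\ref{lem:lower}. For any $t\in[t_1,t_2]$, the point $s$ lies between $t$ and one of the endpoints, so concavity and $g\ge0$ give
\begin{equation*}
g(s)\ge\frac{\operatorname{dist}(I,\{t_1,t_2\})}{t_2-t_1}\,g(t).
\end{equation*}
Thus $0\le g\le Cn^{-\gamma_0}$ on all of $[t_1,t_2]$. By concavity again, for $t\in(t_1,t_2)$,
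\begin{equation*}
-\frac{Cn^{-\gamma_0}}{t_2-t}\le\frac{g(t_2)-g(t)}{t_2-t}\le\partial_t^+g(t)\le\frac{g(t)-g(t_1)}{t-t_1}\le\frac{Cn^{-\gamma_0}}{t-t_1}.
\end{equation*}
This is the assertion, because $\partial_t^+g(t)=2\pi\big(\kappa-\frac1{2n}N_n(t)\big)$ by \eqref{eq:jensen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that some $\varepsilon\in(0,\eta)$ satisfies \eqref{eq:linear}. Let $\varepsilon_*\le\eta$ be the supremum of all such $\varepsilon$; it depends only on $E$, $f$, $\eta$ and $\alpha$. By convexity, $L$ is affine on $[0,\varepsilon_*)$ with slope $2\pi\kappa(E,0)$. Apply Theorem~\ref{thm:count} with $t_1=0$ and $t_2=3\varepsilon_*/4$. For any $\varepsilon$ as in \eqref{eq:linear}, the point $t=\varepsilon/2$ satisfies $\min(t,t_2-t)\ge\varepsilon/4$. Therefore
\begin{equation*}
\Big|\frac1{2n}N_n(E,\varepsilon/2)-\kappa(E,0)\Big|\le4C_1\varepsilon^{-1}n^{-\gamma_0}\qquad\text{for }n>n_1,
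\end{equation*}
where $C_1$ and $n_1$ do not depend on $\varepsilon$. Since $\gamma<\gamma_0$, it remains to choose $n_0\ge n_1$ with $n_0^{\gamma_0-\gamma}\ge4C_1$.
\end{proof}

\end{document}
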